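\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\title{\bf A Short Proof of the Absence of Infinite Spin in Total Collisions of the $N$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the normalized configuration of a total collision orbit of the $N$-body problem converges to a single central configuration. The masses and the dimension are arbitrary, and the central configurations may be degenerate or nonisolated. First we divide the configuration by $t^{2/3}$, which gives a second order gradient system with constant friction. Then two elementary lemmas confine the rescaled orbit to a compact set without collisions. Finally, the gradient inequality of \L ojasiewicz shows that this orbit has finite length. No other theorem is quoted; in particular, Sundman's asymptotic estimates are a consequence of the proof and are not used in it. In the cases of low degeneracy treated by X.~Yu, we also prove the gradient inequality directly.
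\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\geq 2$ point masses $m_1,\dots,m_N>0$ occupy the positions $\br_1,\dots,\br_N\in\mathbb{R}^d$, where $d\geq 2$. Under their mutual attraction they obey Newton's equations
\begin{equation}\label{newton}
m_k\ddot{\br}_k=\sum_{j\neq k}\frac{m_km_j(\br_j-\br_k)}{|\br_j-\br_k|^3},\qquad k=1,\dots,N.
\end{equation}

Suppose that all the masses collide at one instant. By the work of Sundman \cite{Sundman}, Chazy \cite{Chazy} and Wintner \cite{Wintner}, the configuration, normalized to unit size, then tends to the set of central configurations. This set is invariant under rotations, so the normalized configuration might conceivably keep turning and have no limit. Whether this can happen is the problem of infinite spin, or Painlev\'e--Wintner problem \cite[p.~283]{Wintner}, \cite{ACS}. As in \cite{Yu}, we call it $PISPW$.

Chazy \cite{Chazy} excluded infinite spin at nondegenerate central configurations. For the planar problem, X.~Yu \cite{Yu} used normal forms and center manifolds to exclude it at isolated central configurations with one degree of degeneracy, and at those with two degrees of degeneracy and a nonzero cubic discriminant. Moeckel and Montgomery \cite{MM} brought the gradient inequality of \L ojasiewicz into the problem. Applying it on a center manifold, they covered all isolated planar central configurations. Their method was extended to partial collisions in \cite{GSZ,WY25} and to higher dimensions in \cite{PZ,YZ}.

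The closest work to this paper is that of Z.~Wang and G.~Yu \cite{WY26}. They removed the isolation hypothesis in all dimensions, for collision orbits and also for parabolic orbits. Their proof, the simplest we know of, needs neither center manifolds nor reduction by rotations. Even for total collisions it has four stages. It quotes Sundman's estimates for the size and the kinetic energy, whose usual proofs rest on Tauberian lemmas \cite{Wintner,Sperling,FT}. It then passes to McGehee's coordinates, studies the limit set on the collision manifold, and applies a finite length theorem for systems with variable friction on a Riemannian manifold.

Our aim is a simpler proof. We show directly from (\ref{newton}) that, for a total collision at $t=0$,
\[
t^{-2/3}\,\br(t)\ \text{ converges to a central configuration.}
\]
This contains Theorems 4.1--4.3 and Corollary 4.4 of \cite{Yu}, with their hypotheses on central configurations removed. The first three stages above are replaced by a linear substitution and two lemmas of a few lines each. The last stage then takes place in a vector space with constant friction, where it comes down to one identity.

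The result itself is not new, since it follows from \cite{WY26} and the classical estimates. The substitution is also classical \cite{Wintner}, as is the use of the convexity of the moment of inertia. The last step is \L ojasiewicz's finite length argument, in the form that Haraux and Jendoubi \cite{HJ} devised for second order equations; applying it to the unreduced $N$-body problem is the idea of \cite{WY26}. What we add is the observation that, after this substitution, the argument needs no prior knowledge of the asymptotics of the collision. Lemmas \ref{energy} and \ref{confinement} supply all that it requires.

\textbf{Section 2} fixes the notation and states the gradient inequality. \textbf{Section 3} derives the rescaled equation. \textbf{Section 4} states and proves the theorem, and \textbf{Section 5} concludes. The two appendices are supplements. \textbf{Appendix \ref{low}} proves the gradient inequality under the hypotheses of \cite{Yu}, so that for the theorems of that paper even \L ojasiewicz's theorem is not needed. \textbf{Appendix \ref{partial}} extends the proof to partial collisions.

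\section{Preliminaries}

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Central Configurations}

We put the center of mass at the origin and work in the Euclidean space
\[
\cX=\Big\{\br\in(\mathbb{R}^d)^N : \sum_k m_k\br_k=0\Big\},\qquad
\langle\br,\mathbf{s}\rangle=\sum_k m_k\,\br_k\cdot\mathbf{s}_k .
\]
Norms and gradients refer to this scalar product. Let $\Delta$ be the set of configurations in which two positions coincide. The force function, the moment of inertia, the energy and the normalized configuration are
\[
\cU(\br)=\sum_{j<k}\frac{m_jm_k}{|\br_j-\br_k|},\quad
I=\|\br\|^2,\quad
\cH=\tfrac12\|\dot\br\|^2-\cU(\br),\quad
\widehat\br=\frac{\br}{\|\br\|}.
\]
Equations (\ref{newton}) read $\ddot\br=\nabla\cU(\br)$, and $\cH$ is constant along solutions. Since $\cU$ is homogeneous of degree $-1$, we have the Lagrange--Jacobi identity
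\begin{equation}\label{LJ}
\ddot I=2\|\dot\br\|^2-2\cU(\br)=2\cU(\br)+4\cH .
\end{equation}

A point $\ba\in\cX\setminus\Delta$ is a \textbf{central configuration} if $\nabla\cU(\ba)=-\lambda\ba$ for some $\lambda$. The central configurations with $\lambda=\frac29$ are the critical points of
\[
W(\bx)=\cU(\bx)+\tfrac19\|\bx\|^2 .
\]
This function is real analytic on $\cX\setminus\Delta$. An upper bound for $W$ bounds $\|\bx\|$ from above and every mutual distance from below. Hence \emph{each set $\{W\leq b\}$ is a compact subset of $\cX\setminus\Delta$}.

\subsection{The Gradient Inequality}

\begin{theorem}[\L ojasiewicz \cite{Loj}; see also \cite{BM}]\label{loj}
Let $f$ be real analytic near a point $\ba$ of a finite-dimensional Euclidean space. Then there are $p\in(1,2]$ and $C>0$ such that, for all $\bx$ near $\ba$,
\begin{equation}\label{gradient}
|f(\bx)-f(\ba)|\leq C\|\nabla f(\bx)\|^{p}.
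\end{equation}
\end{theorem}

The inequality is trivial when $\nabla f(\ba)\neq0$.

\section{Rescaling and Equations of Motion}

\subsection{Equations of Motion for Collision Orbits}

A \textbf{total collision orbit} is a solution $\br:(0,t_0]\to\cX\setminus\Delta$ of (\ref{newton}) with $\br(t)\to0$ as $t\to0+$. Every total collision takes this form after a translation and possibly a reversal of time. Set
\[
\br(t)=t^{2/3}\,\bx(\tau),\qquad \tau=\ln t\in(-\infty,\tau_0],
\]
and let a prime denote $d/d\tau$. Then
\[
\dot\br=t^{-1/3}\big(\bx'+\tfrac23\bx\big),\qquad
\ddot\br=t^{-4/3}\big(\bx''+\tfrac13\bx'-\tfrac29\bx\big).
\]
Since $\nabla\cU(\br)=t^{-4/3}\nabla\cU(\bx)$, Newton's equations become
\begin{equation}\label{motion}
\bx''+\tfrac13\bx'=\nabla W(\bx).
\end{equation}
Taking the scalar product with $\bx'$ gives
\begin{equation}\label{E}
E'=\tfrac13\|\bx'\|^2,\qquad\text{where}\quad E=W(\bx)-\tfrac12\|\bx'\|^2 .
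\end{equation}
Expanding $t^{2/3}\cH=\frac12\|\bx'+\frac23\bx\|^2-\cU(\bx)$ gives
\begin{equation}\label{EH}
E+t^{2/3}\cH=\tfrac13\big(\|\bx\|^2+2\langle\bx,\bx'\rangle\big).
\end{equation}

\subsection{The Problem of Infinite Spin}

\begin{problem}[$PISPW$]
Does $\widehat\br(t)$ have a limit as $t\to0+$ for every total collision orbit?
\end{problem}

Since $\widehat\br=\widehat\bx$ and $0\in\Delta$, it is enough to show that $\bx(\tau)$ has a limit in $\cX\setminus\Delta$ as $\tau\to-\infty$.

\section{Resolving PISPW}

\begin{theorem}\label{main}
For every total collision orbit of the $N$-body problem in $\mathbb{R}^d$, the curve $\bx=t^{-2/3}\br$ has finite length and converges, as $t\to0+$, to a central configuration $\ba$.
\end{theorem}

\begin{corollary}\label{spin}
The normalized configuration $\widehat\br(t)$ has finite length and converges to the central configuration $\widehat\ba$. In the plane, each vector $\br_j-\br_k$, $j\neq k$, turns through a finite total angle.
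\end{corollary}

\subsection{Preliminaries of Proof}

All limits below are taken as $\tau\to-\infty$, that is, as $t\to0+$.

\begin{lemma}\label{energy}
$E$ has a finite limit $\ell$, and $\int_{-\infty}^{\tau_0}\|\bx'\|^2\,d\tau<\infty$.
\end{lemma}

\begin{proof}
Since $\cU(\br)\to\infty$, (\ref{LJ}) shows that $I$ is a convex function of $t$ for small $t$. As $I(0+)=0$, the quotient $I/t=e^{\tau/3}\|\bx\|^2$ is nondecreasing there, which means that
\[
\tfrac13\|\bx\|^2+2\langle\bx,\bx'\rangle\geq0 .
\]
By (\ref{EH}), $E\geq-t^{2/3}\cH$ for small $t$. Thus $E$ is bounded below, and both claims follow from (\ref{E}).
\end{proof}

\begin{lemma}\label{confinement}
$W(\bx)\to\ell$ and $\bx'\to0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and let $K=\{W\leq\ell+\epsilon^2\}$. Take any $\tau$ such that $E\leq\ell+\epsilon^2/2$ on $(-\infty,\tau]$. On this interval,
\[
\|\bx'\|^2=2\big(W(\bx)-E\big)>\epsilon^2\qquad\text{whenever }\bx\notin K .
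\]
Since $\|\bx'\|^2$ is integrable, $\bx$ lies in $K$ at some time in $(-\infty,\tau]$. Let $\sigma$ be the last such time. Then
\[
\operatorname{dist}(\bx(\tau),K)\leq\int_\sigma^\tau\|\bx'\|
\leq\frac1\epsilon\int_{-\infty}^\tau\|\bx'\|^2\longrightarrow0 .
\]
As $K$ is a compact subset of $\cX\setminus\Delta$, it follows that $\limsup W(\bx)\leq\ell+\epsilon^2$. But $\epsilon$ is arbitrary and $W(\bx)\geq E\to\ell$. Hence $W(\bx)\to\ell$, and so $\|\bx'\|^2=2(W(\bx)-E)\to0$.
\end{proof}

\subsection{Finite Length}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
w=W(\bx)-\ell,\qquad \nu=\big(\|\bx'\|^2+\|\nabla W(\bx)\|^2\big)^{1/2}.
\]
We shall show that $\nu$ is integrable.

By Lemma \ref{confinement}, $\bx$ stays in a compact subset of $\cX\setminus\Delta$, and both $\nu$ and the Hessian $d^2W(\bx)$ are bounded. The limit points of $\bx$ form a compact set on which $W=\ell$. Cover this set by finitely many open neighborhoods of its points in which (\ref{gradient}) holds for $W$, and let $p\in(1,2]$ be the smallest of the exponents. After decreasing $\tau_0$, the curve $\bx$ lies in their union. Since $\nu$ is bounded, we get
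\begin{equation}\label{w}
|w|\leq C\nu^p\qquad\text{on }(-\infty,\tau_0].
\end{equation}

Differentiating $w'=\langle\nabla W(\bx),\bx'\rangle$ and using (\ref{motion}), we find
\begin{equation}\label{identity}
w''+\tfrac13w'=\|\nabla W(\bx)\|^2+d^2W(\bx)(\bx',\bx').
\end{equation}
By (\ref{E}) and (\ref{identity}), if $M>0$ is a sufficiently large constant, then
\[
L=w'+\tfrac13w+M(E-\ell)\qquad\text{satisfies}\qquad L'\geq\nu^2 .
\]
The two lemmas give $L\to0$, so $L\geq0$. On the other hand, $w'\leq\nu^2\leq C\nu^p$ and $E-\ell\leq w$, so (\ref{w}) gives $L\leq C\nu^p$.

If $L$ vanishes at some time, then $L$ and $\nu$ vanish at all earlier times. Otherwise $L>0$ throughout, and
\[
\big(L^{1-1/p}\big)'=\Big(1-\frac1p\Big)\frac{L'}{L^{1/p}}\geq c\,\frac{\nu^2}{\nu}=c\,\nu ,
\]
so that $c\int_{-\infty}^{\tau_0}\nu\,d\tau\leq L(\tau_0)^{1-1/p}$. In either case $\nu$ is integrable.

Therefore $\bx$ has finite length and converges to a point $\ba\in\cX\setminus\Delta$. The integrable function $\|\nabla W(\bx)\|$ tends to $\|\nabla W(\ba)\|$, so $\nabla W(\ba)=0$. Thus $\ba$ is a central configuration.
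\end{proof}

\begin{proof}[Proof of Corollary \ref{spin}]
We have $\widehat\br=\widehat\bx\to\widehat\ba$ and $\|(\widehat\bx)'\|\leq\|\bx'\|/\|\bx\|$. In the plane, the polar angle $\theta_{jk}$ of $\br_j-\br_k$ satisfies $|\theta_{jk}'|\leq|\bx_j'-\bx_k'|/|\bx_j-\bx_k|$. The numerators are integrable, and the denominators are bounded away from zero because $\ba\notin\Delta$.
\end{proof}

\begin{remark}
Theorem \ref{main} and Lemma \ref{confinement} give
\[
\br=t^{2/3}\big(\ba+o(1)\big),\qquad \dot\br=t^{-1/3}\big(\tfrac23\ba+o(1)\big).
\]
The classical asymptotic formulas for $I$, $\dot I$, $\ddot I$, $\cU$ and the kinetic energy follow by substitution. So does the vanishing of the angular momentum, which is constant and $O(t^{1/3})$.
\end{remark}

\section{Conclusion and Questions}

The absence of infinite spin in total collisions follows from the convexity of $I$ near the collision, the compactness of the sets $\{W\leq b\}$, and the gradient inequality for $W$. The degeneracy of the limiting central configuration enters only through the exponent $p$. It does affect the speed of convergence, which can be slower than any power of $t$ \cite{Moeckel}. This suggests two questions.
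\begin{description}
\item[i.] Can (\ref{gradient}) be proved for $W$ at every central configuration by an argument as elementary as that of Appendix \ref{low}?
\item[ii.] For given $N$, which optimal exponents $p$ occur as the masses vary?
\end{description}

\appendix
\begin{center}
\textbf{\Large Appendix}
\end{center}

\section{Central Configurations of Low Degeneracy}\label{low}

Let $d=2$, and let $\mathbf{i}$ denote rotation by $\pi/2$. For a central configuration $\ba$, let $\mathcal{N}$ be the kernel of the Hessian of $I^{1/2}\cU$ at $\ba$, restricted to $\{\ba,\mathbf{i}\ba\}^\perp$. The \textbf{degree of degeneracy} in \cite{Yu} is $n_0=\dim\mathcal{N}$. Consider the cubic form
\[
P(\xi)=d^3\cU(\ba)(\xi,\xi,\xi),\qquad \xi\in\mathcal{N}.
\]
The theorems of \cite{Yu} assume that $n_0\leq1$, or that $n_0=2$ and $P$ has nonzero discriminant. These conditions do not depend on the scale of $\ba$. The discriminant is a constant multiple of the resultant of the two partial derivatives of $P$, so the second condition implies that $\nabla P(\xi)\neq0$ for $\xi\neq0$.

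We now prove, without Theorem \ref{loj}, the only instance of it that Section 4 needs under these hypotheses. The method is the usual Lyapunov--Schmidt reduction.

\begin{proposition}
Let $\ba$ be a critical point of $W$. If $n_0\leq1$, or if $\nabla P(\xi)\neq0$ for all $\xi\in\mathcal{N}\setminus\{0\}$, then $W$ satisfies (\ref{gradient}) near $\ba$ for some $p\in(1,2]$.
\end{proposition}

\begin{proof}
Put $f(\bv)=W(\ba+\bv)-W(\ba)$ for $\bv\perp\mathbf{i}\ba$. Every configuration near $\ba$ is a rotation of some $\ba+\bv$ with $\bv$ small. Both $W$ and $\|\nabla W\|$ are invariant under rotations, and $\|\nabla f(\bv)\|\leq\|\nabla W(\ba+\bv)\|$. So it suffices to prove (\ref{gradient}) for $f$ at $0$.

By homogeneity, $\cU(\ba)=\frac29\|\ba\|^2$, and $\ba$ is an eigenvector of the Hessian of $W$ at $\ba$ with eigenvalue $\frac23$. On $\{\ba,\mathbf{i}\ba\}^\perp$, the Hessian of $I^{1/2}\cU$ at $\ba$ equals $\|\ba\|\,d^2W(\ba)$. Hence the kernel of $d^2f(0)$ is $\mathcal{N}$.

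Write $\bv=(\xi,\eta)$ with $\xi\in\mathcal{N}$ and $\eta\perp\mathcal{N}$. Since $\partial_\eta^2f(0)$ is invertible and $\partial_\xi\partial_\eta f(0)=0$, the implicit function theorem solves $\partial_\eta f=0$ by an analytic function $\eta=\phi(\xi)=O(\|\xi\|^2)$. Set
\[
g(\xi)=f(\xi,\phi(\xi))=\tfrac16P(\xi)+O(\|\xi\|^4),\qquad \rho=\|\eta-\phi(\xi)\| .
\]
Then $\nabla g(\xi)=\partial_\xi f(\xi,\phi(\xi))$. For small $\bv$, Taylor's formula in $\eta$ at $\phi(\xi)$ gives
\[
\rho\leq C\|\partial_\eta f\|,\qquad |f-g|\leq C\rho^2,\qquad \|\nabla g\|\leq\|\partial_\xi f\|+C\rho .
\]
Thus $|f|\leq|g|+C\|\nabla f\|^2$ and $\|\nabla g\|\leq C\|\nabla f\|$. It remains to show that $|g|\leq C\|\nabla g\|^p$.

If $g\equiv0$, which includes the case $n_0=0$, take $p=2$. If $n_0=1$ and $g\not\equiv0$, then $g$ vanishes to some finite order $m\geq3$, and we take $p=m/(m-1)$. If $\nabla P$ vanishes only at $0$, then $\|\nabla g\|\geq c\|\xi\|^2$ and $|g|\leq C\|\xi\|^3$, and we take $p=3/2$.
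\end{proof}

\section{Partial Collisions}\label{partial}

Suppose that a cluster of at least two masses collides at $t=0$ while the other masses stay away from it. Let $\cX$, $\cU$, $I$ and $\cH$ refer to the cluster, with positions measured from its center of mass. Then $\br(t)\to0$ and
\begin{equation}\label{forced}
\ddot\br=\nabla\cU(\br)+\mathbf{f}(t),
\end{equation}
where $\mathbf{f}:(0,t_0]\to\cX$ is continuous and bounded. The following proposition therefore recovers the collision theorem of \cite{WY26}.

\begin{proposition}
Theorem \ref{main} and Corollary \ref{spin} hold for every solution of (\ref{forced}) with $\br(t)\to0$ as $t\to0+$.
\end{proposition}

\begin{proof}
We first check the known fact that $\cH$ is bounded (cf.\ \cite{Sperling,DQ}). Let $A(t)=\int_t^{t_0}\|\dot\br\|^2$. Since $\dot\cH=\langle\mathbf{f},\dot\br\rangle$, we have $|\cH|\leq C(1+\sqrt{A(t)})$ on $[t,t_0]$. Integrating $\ddot I=\|\dot\br\|^2+2\cH+2\langle\br,\mathbf{f}\rangle$ over this interval gives
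\[
\dot I(t)\leq C\big(1+\sqrt{A(t)}\big)-A(t).
\]
If $A$ were unbounded, $\dot I$ would be negative for all small $t$, contradicting $I>0=I(0+)$. So $A$ and $\cH$ are bounded, and $\ddot I=2\cU(\br)+O(1)$. As in Lemma \ref{energy}, it follows that $E$ is bounded below.

The right side of (\ref{motion}) gains the term $t^{4/3}\mathbf{f}$, whose norm is at most $t$ for small $t$. Hence $\widetilde E=E+2t^2$ satisfies
\[
\widetilde E'\geq\tfrac13\|\bx'\|^2-t\|\bx'\|+4t^2\geq\tfrac14\|\bx'\|^2+t^2 .
\]
This gives the conclusions of Lemma \ref{energy}, which are all that the proof of Lemma \ref{confinement} uses. Inequality (\ref{w}) follows as before, and in place of (\ref{identity}) we have
\[
w''+\tfrac13w'\geq\tfrac12\|\nabla W(\bx)\|^2-\tfrac12t^2-C\|\bx'\|^2 .
\]
Now add $t^2$ to $\nu^2$, and replace $E$ by $\widetilde E$ in the definition of $L$. For large $M$ we get $L'\geq\frac12\nu^2$ and $L\to0$. Moreover $L\leq C\nu^p$, because $\widetilde E-\ell\leq w+2\nu^2$. The rest of the proof is unchanged.
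\end{proof}

\end{document}
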